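\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof.}}
{\hfill$\square$\end{trivlist}}

\def\mz{{\mathbb{Z}}}
\def\mn{{\mathbb{N}}}
\def\mq{{\mathbb{Q}}}
\def\mr{{\mathbb{R}}}
\def\mb{{\mathbb{B}}}
\def\mt{{\mathbb{T}}}
\def\ms{{\mathbb{S}}}
\def\zma{\mathbb{Z}_{\max}}
\def\bx{{\pmb x}}
\def\bE{{\pmb E}}
\def\one{{\pmb 1}}
\def\cS{{\mathcal S}}
\def\cC{{\mathcal C}}
\def\wh{\widehat}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Congruences of tropical polynomials and a sharp effective Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}
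\maketitle

\begin{abstract}
The Nullstellensatz of Jo\'o and Mincheva states that two tropical polynomials $f,g$ agree on the variety of a finitely generated congruence $E$ exactly when a twisted product $(1,\epsilon)((f+g)^i+h,0)(f,g)$ lies in $E$. It is shown that $i$ can be chosen independently of $f$, $g$ and all coefficients, and explicit bounds are given for $i$ and for the degree of $h$. If $E$ is generated by the bend relations of $s$ polynomials of degree at most $d$ in $n$ variables, or by $s$ inequalities between a term and a polynomial of such degree, one can take $i=N+n$, where $N=d^s$ for $s\leq n$ and $N=d^n+(s-n)d^{n-1}$ for $s\geq n$. For $s$ arbitrary pairs $N$ is multiplied by at most $2n+1$. Examples show that for inequalities $N$ cannot be improved by more than a factor $1-1/d$. In particular, unlike in Koll\'ar's theorem, no bound in terms of $n$ and $d$ exists. The same $N$ bounds the truncation degree in the Nullstellensatz of Grigoriev and Podolskii over the semiring with infinity, and it is the exact value when $2\leq s\leq n$.
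\end{abstract}

\section{Introduction}\label{sec:intro}

Over the tropical semifield $\mt=(\mr\cup\{-\infty\},\max,+)$ there is no subtraction, so a system of polynomial equations is recorded by a congruence rather than by an ideal. Congruences also underlie the tropical schemes of \cite{GG16} and \cite{MR18}. A basic problem in this setting is to recognize, by algebraic means, the equations that hold on the solution set of a given system.

For a congruence $E$ of $\mt[\bx]=\mt[x_1,\dots,x_n]$ let $V(E)\subseteq\mt^n$ be its solution set, and let $\bE(V(E))$ consist of the pairs that agree on $V(E)$. Bertram and Easton \cite{BE17} introduced the set $E_+$ of pairs $(f,g)$ such that
\begin{equation}\label{eq:cert}
(1,\epsilon)\,((f+g)^i+h,0)\,(f,g)\in E
\end{equation}
for some $i\geq0$, $h\in\mt[\bx]$ and $1\neq\epsilon\in\mt$, the product being the twisted product of pairs. Jo\'o and Mincheva \cite[Theorem 5.4]{JM18} proved that $E_+=\bE(V(E))$ when $E$ is finitely generated. Friedenberg and Mincheva \cite[Corollary 4.4]{FM26} recently extended this Nullstellensatz to congruences with a finite tropical basis on toric semirings, and showed that some hypothesis of this kind is needed. Both proofs go through prime congruences, and neither bounds $i$ or $h$.

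Over a field the corresponding question was settled by Brownawell \cite{Bro87} and Koll\'ar \cite{Kol88}: for $s$ polynomials of degree at most $d\geq3$ the optimal exponent is $d^{\min(n,s)}$. The tropical bounds known to us concern solvability, and are phrased in terms of a truncated Macaulay matrix. For solutions in $\mt^n$, Grigoriev and Podolskii \cite{GP18} proved that truncation in degree $\mathrm{poly}(n,s,d)(4d)^{\min(n,s)}$ suffices, gave examples with $s=n$ that need degree $d^{n-2}$, and asked for the gaps between their bounds to be closed. Akian, B\'ereau and Gaubert \cite{ABG23} improved the bounds for solutions in the torus $\mr^n$, and also treated inclusions between subsets of the torus. In the torus the exponent $i$ plays no role. It measures what happens along the boundary of $\mt^n$.

\par\smallskip
In this paper we make the Nullstellensatz of \cite{JM18} effective, with bounds of the correct order. Let $n,d\geq2$ and put
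$$N=\begin{cases} d^s&\text{if } s\leq n,\\ d^n+(s-n)d^{n-1}&\text{if } s\geq n.\end{cases}$$
Suppose that $E$ is generated by $s$ constraints of degree at most $d$, each of which is a binomial equation, an inequality $m\leq P$ between a term and a polynomial, or the set of bend relations of a polynomial. Every finitely generated congruence has generators of this kind. In Theorem \ref{thm:main} we show that (\ref{eq:cert}) holds with $i=N+n$ for every $(f,g)\in\bE(V(E))$, and we bound the degree of $h$ and of the whole derivation. If the generators are $s$ arbitrary pairs, the same holds with $N$ replaced by an explicit number that is at most $(2n+1)N$. The theorem also shows that solvability in $\mt^n$ is decided by the Macaulay matrix truncated in degree $N$. It is enough that the constraints lie in $E$ and cut out $V(E)$, so congruences with a finite tropical basis are covered. In Corollary \ref{cor:rad} we obtain the same exponent for the radical of a congruence of polynomials over $\mb$, $\zma$ or $\mt$.

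\par\smallskip
The lower bounds are in Theorem \ref{thm:lower}. For $2\leq s\leq n$ the truncation degree $d^s$ is exact, and the exponent is optimal up to an additive term $n+1$. For $s>n$ systems of inequalities require at least $(1-1/d)N$, so the dependence on $s$, which has no classical counterpart, is unavoidable. For bend relations $N$ is optimal up to an absolute constant when $n\geq3$ and $d\geq4$. In these ranges this answers the question of \cite{GP18} for the semiring with infinity. For arbitrary pairs we determine the order of the optimal exponent for every fixed $n$. It is $d^n+O(d^{n-1})$ for fixed $s\geq n$, and it is $nd^s$ up to absolute constants for $2\leq s\leq n/2$. For arbitrary pairs and $s>n/2$ our bounds may still differ by a factor of order $n$.

\par\smallskip
The proof does not use the Nullstellensatz of \cite{JM18}. We read off the coefficients of $h$ from the Legendre transform of a convex function, at generically shifted lattice points. This device goes back to Canny and Emiris \cite{CE93}. Its tropical use, including a Carath\'eodory type argument for two-sided equations, is due to \cite{ABG23}. The chain of sets of variables in Proposition \ref{prop:key} resembles one in \cite{GP18}. The graphs in Section \ref{sec:null} reflect the link with mean payoff games in \cite{AGG12}, and our shift by a vector close to $(1,\dots,1)$ was suggested by multiplier ideals \cite{EL99,How01}. The new ingredient is the convex function of Section \ref{sec:potsys}, which handles all boundary strata of $\mt^n$ at once.

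\par\smallskip
Section \ref{sec:constraints} introduces constraints and the numerical bounds. Section \ref{sec:convex} contains the convex geometry. The effective Nullstellensatz is proved in Section \ref{sec:null}, and the lower bounds in Section \ref{sec:lower}.

\section{Systems of constraints and truncated congruences}\label{sec:constraints}

We use the notation of \cite{JM18}. The elements of $\mt$ are $0$ and $t^c$ for $c\in\mr$, and $\mb$ and $\zma$ are the subsemifields $\{0,1\}$ and $\{0\}\cup t^\mz$. Sums and products of polynomials are those of the semiring, and $P\leq Q$ means $P+Q=Q$. The twisted product is $(P,Q)(P',Q')=(PP'+QQ',PQ'+QP')$. A {\it term} is a polynomial $t^c\bx^a$. For a vector $a$ we write $|a|$ for the sum of its coordinates. Throughout, $n,d\geq2$ and $s,\kappa\geq1$ are integers.

\begin{definition}{\rm
A {\it constraint} is a non-empty finite family $B$ of terms together with a collection $\cC$ of subfamilies of $B$. Its {\it relations} are the pairs $(\sum B,\sum C)$ for $C\in\cC$, and its {\it degree} $\deg B$ is the largest degree of a term in $B$. It has {\it width} at most $\kappa$ if, for each $C\in\cC$, the exponents of the terms in $B\setminus C$ lie in an affine space of dimension at most $\kappa-1$. A {\it system of type $(n,d,s,\kappa)$} is a list $\cS$ of $s$ constraints $(B_j,\cC_j)$ in $n$ variables, of degree at most $d$ and width at most $\kappa$. We write $\<\cS\>$ for the congruence generated by all their relations, and $V(\cS)=V(\<\cS\>)$.}
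\end{definition}

\begin{example}{\rm
\begin{itemize}
\item[(i)] For an arbitrary non-zero pair $(P,Q)$, let $B$ be the disjoint union of the families of terms of $P$ and of $Q$, and let $\cC$ consist of these two families. The relations generate the same congruence as $(P,Q)$. The width is at most $n+1$, and it is $1$ if $P$ and $Q$ are terms.
\item[(ii)] An inequality $Q\leq P$ is the pair $(P+Q,P)$. It is the constraint with $B$ as in (i), whose $\cC$ contains only the family of terms of $P$. If $Q$ is a term the width is $1$. A pair $(P,Q)$ is equivalent to the finitely many inequalities $m\leq P$ and $m'\leq Q$, where $m$ runs over the terms of $Q$ and $m'$ over those of $P$.
\item[(iii)] The {\it bend relations} \cite{GG16} of a non-zero polynomial are obtained by letting $B$ be its set of terms and $\cC=\{B\setminus\{m\}\mid m\in B\}$. This is one constraint of width $1$. Its solutions are the tropical roots of the polynomial.
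\end{itemize}}
\end{example}

\begin{definition}{\rm
For $D\in\mn\cup\{\infty\}$ let $\<\cS\>_D$ be the smallest equivalence relation on polynomials of degree at most $D$ that respects addition and multiplication by scalars, and contains the pairs
$$\textstyle (\bx^u\sum B_j,\ \bx^u\sum C),\qquad C\in\cC_j,\quad |u|+\deg B_j\leq D.$$
A {\it Macaulay solution of degree $D$} is a $\mt$-linear map $y$ from these polynomials to $\mt$ that takes equal values on the two entries of each displayed pair.}
\end{definition}

We have $\<\cS\>_D\subseteq\<\cS\>_\infty=\<\cS\>$, and a Macaulay solution of degree $D$ is constant on the classes of $\<\cS\>_D$. For pairs and for bend relations, the Macaulay solutions with $y(1)\neq0$ are, up to scaling, the solutions of the non-homogeneous truncated Macaulay systems of \cite{GP18}. When $D$ is understood we write $P\preceq Q$ for $(P+Q,Q)\in\<\cS\>_D$. This preorder extends $\leq$ and respects addition and scalars. If $P\preceq Q\preceq P$ then $(P,Q)\in\<\cS\>_D$.

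Put $r=\min(n,s)$, $\theta_k=d^{\min(k,n-1)}$ and $\Omega_k=1+d+\dots+d^{k-1}$. Our bound is
\begin{equation}\label{eq:N}
N=N(\kappa)=d^r+(s-r)d^{n-1}+(\kappa-1)(\theta_1+\dots+\theta_s).
\end{equation}
Thus $N(1)$ is the number in the introduction. For $0\leq k<s$ put $\rho_k=N-\kappa(\theta_1+\dots+\theta_k)$.

\begin{proposition}\label{prop:num}
\begin{itemize}
\item[(i)] $\rho_{s-1}=d^r-\Omega_r+1+(\kappa-1)\theta_s$.
\item[(ii)] The sequence $d^k-\Omega_k$, $k\geq1$, is non-decreasing. All $\rho_k$ are positive, and $N\geq\kappa sd$.
\item[(iii)] $N(\kappa)\leq(2\kappa-1)N(1)$.
\end{itemize}
\end{proposition}
\begin{proof}
Part (i) follows from $\theta_1+\dots+\theta_{s-1}=\Omega_r-1+(s-r)d^{n-1}$. Consecutive terms of the sequence in (ii) differ by $(d-2)d^k$, and its first term is $d-1$. Since $\theta_k\geq d$ for $k\geq1$, we get $\rho_{s-1}\geq\kappa d$ and $N\geq\kappa sd$. For (iii), the sum $\theta_1+\dots+\theta_s$ is at most $2d^s$ if $s<n$ and at most $(s-n+3)d^{n-1}$ if $s\geq n$. In both cases it is at most $2N(1)$.
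\end{proof}

\section{Convex functions attached to a system}\label{sec:convex}

In this section and the next, polynomials are homogeneous in $x_0,\dots,x_n$. We identify polynomials of degree at most $D$ in $\mt[\bx]$ with their homogenizations of degree $D$. For $F=\sum B$ and $\xi\in\mr^{n+1}$ let
$$\wh F(\xi)=\max\{c+\<a,\xi\>\mid t^c\bx^a\in B\},$$
and let $\wh 0=-\infty$. The terms attaining the maximum are {\it leading} at $\xi$. The convex hull of their exponents is the subdifferential $\partial\wh F(\xi)$. Operations on real numbers and real functions are the ordinary ones. We use that the subdifferential of a sum of finite convex functions is the sum of the subdifferentials \cite[Theorem 23.8]{Roc70}.

\subsection{Potentials and their polynomials}

Let $\one=(1,\dots,1)$ and $\sigma=d^{-n}$. Fix $\zeta\in\mr^{n+1}$ with $|\zeta|=1$ whose coordinates are positive and linearly independent over $\mq$, and put
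$$\delta=(1-\sigma)\one+\sigma\zeta.$$
The coordinates of $\delta$ lie strictly between $0$ and $1$, and $|\delta|$ is rational.

\begin{definition}{\rm
A {\it potential} is a function $H$ on $\mr^{n+1}$ that is the maximum of finitely many affine functions whose slopes lie in $\mq_{\geq0}^{n+1}$ and have a common coordinate sum, the {\it degree} of $H$. For $p\in\mz^{n+1}$ put
$$\phi_H(p)=\inf_{\xi}\,\big(H(\xi)-\<p+\delta,\xi\>\big).$$
We write $[H]$ for the sum of the terms $t^{\phi_H(p)}\bx^p$ with $\phi_H(p)$ finite. A point at which the infimum is attained is a {\it minimizer} for $H$ and $p$.}
\end{definition}

Sums and non-negative rational multiples of potentials are potentials, and so are maxima of potentials of equal degree.

\begin{lemma}\label{lem:unique}
The number $\phi_H(p)$ is finite if and only if $p+\delta$ lies in the convex hull of the slopes of $H$. In that case $p\in\mn^{n+1}$, the degree of $H$ is $|p|+|\delta|$, and a minimizer exists and is unique up to adding a multiple of $\one$.
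\end{lemma}
\begin{proof}
The criterion and the existence of a minimizer are linear programming duality. They give the degree and $p+\delta\geq0$, hence $p\geq0$. Let $\xi$ be a minimizer. Then $p+\delta$ is a convex combination, with positive weights, of the slopes $a_1,\dots,a_m$ of some affine pieces of $H$ that attain the maximum at $\xi$. The same combination of these pieces is the function $\phi_H(p)+\<p+\delta,\cdot\>$, so they also attain the maximum at any other minimizer $\xi'$. Hence $\xi'-\xi$ is orthogonal to all $a_i-a_1$, and it suffices to show that these vectors span $\one^\perp$. If not, some non-zero rational $z\in\one^\perp$ is orthogonal to all of them. Then $\<z,p+\delta\>=\<z,a_1\>$ is rational, and so is $c=\<z,\zeta\>$. Now $\<z-c\one,\zeta\>=0$ forces $z=c\one$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $\xi$ be a minimizer for a potential $H$ and $p$. Let $F=\sum B$ be homogeneous, and suppose that the exponents of the terms of $B$ leading at $\xi$ lie in an affine space of dimension at most $\lambda-1$, where $\lambda\geq1$ is an integer. Let $R$ be a potential such that $R-(\lambda-1)\wh F$ is convex and $R+\wh F\leq H$, with equality near $\xi$. Then $B$ has a term $t^c\bx^a$, leading at $\xi$, such that:
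\begin{itemize}
\item[(i)] $\phi_R(p-a)=\phi_H(p)-c$, and in particular $p-a\in\mn^{n+1}$;
\item[(ii)] $\phi_H(p-a+b)\geq\phi_H(p)-c+c'$ for every term $t^{c'}\bx^b$ of $B$, with strict inequality if that term is not leading at $\xi$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $R'=R-(\lambda-1)\wh F$. As $H=R'+\lambda\wh F$ near $\xi$, we have $p+\delta=q+\lambda q'$ with $q\in\partial R'(\xi)$ and $q'\in\partial\wh F(\xi)$. By Carath\'eodory's theorem $q'$ is a convex combination of the exponents of at most $\lambda$ leading terms. One of them, $t^c\bx^a$, has weight at least $1/\lambda$. Then $\lambda q'-a\in(\lambda-1)\partial\wh F(\xi)$, so $p-a+\delta\in\partial R(\xi)$. Thus $\xi$ is a minimizer for $R$ and $p-a$, and (i) follows from $R(\xi)=H(\xi)-c-\<a,\xi\>$. For every $\xi'$ we have
\begin{align*}
H(\xi')-\<p-a+b+\delta,\xi'\>&\geq\big(R(\xi')-\<p-a+\delta,\xi'\>\big)+\big(\wh F(\xi')-\<b,\xi'\>\big)\\
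&\geq\phi_R(p-a)+c',
\end{align*}
which gives the inequality in (ii). Suppose that it is an equality, and take for $\xi'$ a minimizer for $H$ and $p-a+b$. Then $\xi'$ is a minimizer for $R$ and $p-a$, and $t^{c'}\bx^b$ is leading at $\xi'$. By Lemma \ref{lem:unique} we have $\xi'\in\xi+\mr\one$, so this term is leading at $\xi$.
\end{proof}

\subsection{The potential of a system}\label{sec:potsys}

Fix a system $\cS$ of type $(n,d,s,\kappa)$ and polynomials $f,g$, not both zero, that agree on $V(\cS)$. Homogenize all constraints in degree $d$ and put $F_j=\sum B_j$. Let $e=1+\deg(f+g)$, homogenize $f$ and $g$ in degree $e$, and put $F_0=f+g$. Every term of $F_0$ is divisible by $x_0$. We say that the $j$-th constraint is {\it violated} at $\xi$ if some $C\in\cC_j$ contains no term that is leading in $B_j$ at $\xi$.

Write $[s]=\{1,\dots,s\}$ and $M(\xi)=\max_l\xi_l$. For $j\in[s]$ let $\beta_{jl}$ be the least exponent of $x_l$ in a term of $B_j$, and let $\beta_l=\max_j\beta_{jl}$. For a constant $K>0$, a proper subset $J$ of $[s]$ and $0\leq l\leq n$, define
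\begin{align*}
G_J&=K|J|+\rho_{|J|}\wh F_0+\kappa\sum_{j\in J}\wh F_j+(1-\sigma)\<\one,\xi\>+\nu_JM,\\
G^{(l)}&=Ks+\beta_l\xi_l+\kappa\sum_{j=1}^s\big(\wh F_j-\beta_{jl}\xi_l\big)+\nu^{(l)}M.
\end{align*}
The rational numbers $\nu_J$ and $\nu^{(l)}$ are chosen to make all degrees equal to $Ne+|\delta|$. They are non-negative. Indeed $\nu_J=(N-\rho_{|J|})e-\kappa d|J|+\sigma\geq\sigma$ because $\theta_k\geq d$, and $\nu^{(l)}\geq Ne-\kappa sd\geq0$ by Proposition \ref{prop:num}. So all these functions are potentials. Let $G$ be their maximum. Since $\nu_\emptyset=\sigma$ and $M\geq\<\zeta,\xi\>$, we have
\begin{equation}\label{eq:Gbelow}
G\geq G_\emptyset\geq N\wh F_0+\<\delta,\xi\>.
\end{equation}

One can think of $G_J$ as having exchanged some copies of $F_0$ for the constraints in $J$. The next proposition says that the maximum never omits the constraint that is needed.

\begin{proposition}\label{prop:key}
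If $K$ is large enough, then for every $\xi$ with $\wh f(\xi)\neq\wh g(\xi)$ there is a $j\in[s]$ such that the $j$-th constraint is violated at $\xi$ and $G_J(\xi)<G(\xi)$ for all $J$ not containing $j$.
\end{proposition}
\begin{proof}
Adding a multiple of $\one$ to $\xi$, we may assume that $M(\xi)=0$. Put $w=-\xi\geq0$. For $0\leq j\leq s$ let $u_j\geq0$ be the least value of $\<w,a\>$ over the exponents $a$ of $F_j$. We write $\lesssim$ and $\approx$ for $\leq$ and $=$ up to an additive constant that is independent of $\xi$ and $K$. Every leading exponent $a$ of $F_j$ satisfies $\<w,a\>\lesssim u_j$, and
\begin{align}
G_J(\xi)&\approx K|J|-\rho_{|J|}u_0-(1-\sigma)|w|-\kappa\sum_{j\in J}u_j,\label{eq:GJ}\\
G^{(l)}(\xi)&\approx Ks-\beta_lw_l-\kappa\sum_{j=1}^s(u_j-\beta_{jl}w_l)\ \geq\ Ks-\kappa\sum_{j=1}^su_j.\label{eq:Gl}
\end{align}

{\it A chain of sets of variables.} Say $\wh g(\xi)>\wh f(\xi)$, and let $m$ be a leading term of $g$. Let $v_0$ be the largest $w_l$ such that $x_l$ divides $m$. Given $v_k$, put $S_k=\{l\mid w_l\leq v_k\}$, and let $J_k$ be the set of $j\in[s]$ such that some term of $B_j$ involves only variables from $S_k$. Let $v_{k+1}$ be the maximum of $v_k$ and of all $w_l$ such that $x_l$ divides a leading term of some $B_j$ with $j\in J_k$. Let $q$ be the first index with $v_{q+1}=v_q$. Then $v_0<\dots<v_q$ are coordinates of $w$, so $q\leq n$, and
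\begin{equation}\label{eq:chain}
u_j\leq dv_k\ \ (j\in J_k),\qquad v_{k+1}\lesssim dv_k,\qquad v_k\lesssim d^ku_0.
\end{equation}
Put $J_{-1}=\emptyset$. If $0\leq k<q$, some $j\in J_k$ has a leading term involving a variable outside $S_k$, and this $j$ is not in $J_{k-1}$. Hence $|J_{k-1}|\geq k$ for $0\leq k\leq q$.

{\it A violated constraint.} Let $\xi^*\in\mt^{n+1}$ have coordinates $t^{\xi_l}$ for $l\in S_q$ and $0$ otherwise. The term $m$ keeps its value at $\xi^*$, so $g(\xi^*)>f(\xi^*)$. Since $x_0$ divides $m$, the point $\xi^*$ represents a point of $\mt^n$, and this point is not in $V(\cS)$. So $F_j(\xi^*)>(\sum C)(\xi^*)$ for some $j$ and $C\in\cC_j$. In particular $F_j(\xi^*)\neq0$, so $j\in J_q$. As $v_{q+1}=v_q$, all terms of $B_j$ that are leading at $\xi$ keep their values at $\xi^*$. Therefore none of them lies in $C$, and the constraint is violated at $\xi$.

{\it Comparison.} It remains to show that if $J$ does not contain $J_q$, then one of the functions defining $G$ exceeds $G_J$ at $\xi$ by at least $K$ minus a constant. Let $k$ be least with $J_k\not\subseteq J$, and pick $j'\in J_k\setminus J$. Then $k\leq|J_{k-1}|\leq|J|\leq s-1$.

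If $v_0=0$ then $u_{j'}\lesssim0$ by (\ref{eq:chain}). By (\ref{eq:GJ}) and (\ref{eq:Gl}) we can use $G_{J\cup\{j'\}}$ if $|J|<s-1$, and any $G^{(l)}$ if $|J|=s-1$.

Now let $v_0>0$. As $w$ has a zero coordinate, $|S_i|\geq i+2$ for $0\leq i\leq q$. Thus $q\leq n-1$ and $k+1\leq r$. By (\ref{eq:chain}) we have $|w|\geq v_0+\dots+v_k\gtrsim\Omega_{k+1}d^{-k}v_k$, so
$$dv_k-(1-\sigma)|w|\lesssim\big(d^{k+1}-\Omega_{k+1}+\sigma\Omega_{k+1}\big)d^{-k}v_k.$$
Using $\sigma\Omega_{k+1}\leq1$, (\ref{eq:chain}) and Proposition \ref{prop:num} (ii), we obtain
\begin{equation}\label{eq:last}
dv_k\lesssim(1-\sigma)|w|+(d^r-\Omega_r+1)u_0.
\end{equation}
There are three cases.

(a) Suppose $k\leq n-2$ and $|J|<s-1$. Then $u_{j'}\lesssim d^{k+1}u_0\leq\theta_{|J|+1}u_0$, so
$$G_{J\cup\{j'\}}(\xi)-G_J(\xi)\approx K+\kappa\theta_{|J|+1}u_0-\kappa u_{j'}\gtrsim K.$$

(b) Suppose $k\leq n-2$ and $|J|=s-1$. Then $\kappa u_{j'}\lesssim dv_k+(\kappa-1)\theta_su_0$. By (\ref{eq:last}) and Proposition \ref{prop:num} (i), for any $l$,
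$$G^{(l)}(\xi)-G_J(\xi)\gtrsim K+\rho_{s-1}u_0+(1-\sigma)|w|-\kappa u_{j'}\gtrsim K.$$

(c) Suppose $k=n-1$. Then $r=n$, the set $S_{n-1}$ contains all indices, and $S_{n-2}$ omits exactly one index $l$. Put $\tilde u_j=u_j-\beta_{jl}w_l$ for $j\in[s]$. Some term of $B_j$ has exponent exactly $\beta_{jl}$ in $x_l$, so
$$\tilde u_j\leq dv_{n-2}\lesssim d^{n-1}u_0,\qquad\text{and also}\qquad \tilde u_j\leq u_j\leq dv_{n-1}.$$
Choose $j_0$ with $\beta_{j_0l}=\beta_l$. Then $\beta_lw_l+\kappa\sum_j\tilde u_j$ is the sum of $\kappa$ copies of each $\tilde u_j$, with one copy of $\tilde u_{j_0}$ replaced by $u_{j_0}$. The summands belonging to $J$ add up to at most $\kappa\sum_{j\in J}u_j$. Of the remaining $\kappa(s-|J|)$ summands, we bound one by $dv_{n-1}$ (namely $u_{j_0}$, if it is among them) and the others by $d^{n-1}u_0$. This gives
$$\beta_lw_l+\kappa\sum_{j=1}^s\tilde u_j-\kappa\sum_{j\in J}u_j\lesssim dv_{n-1}+\big(\kappa(s-|J|)-1\big)d^{n-1}u_0.$$
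Since $|J|\geq n-1$, Proposition \ref{prop:num} (i) gives $\rho_{|J|}=d^n-\Omega_n+1+(\kappa(s-|J|)-1)d^{n-1}$. So (\ref{eq:last}) yields $G^{(l)}(\xi)-G_J(\xi)\gtrsim K$.

Any $K$ larger than the finitely many implied constants has the required property.
\end{proof}

\section{An effective Nullstellensatz for $\mt[\bx]$}\label{sec:null}

We keep the setting of Section \ref{sec:potsys} and fix $K$ as in Proposition \ref{prop:key}. A {\it move} at $p\in\mn^{n+1}$ consists of an index $j$, a family $C\in\cC_j$ and a term $t^c\bx^a$ of $B_j$ with $p-a\in\mn^{n+1}$. For each term $t^{c'}\bx^b$ of $C$ the move has an {\it arrow} $p\to p'=p-a+b$ of {\it weight} $\omega=c'-c$. Since $t^c\bx^a\leq F_j$, in degree $|p|$ we have
\begin{equation}\label{eq:move}
\bx^p\preceq\sum_{p\to p'}t^{\omega}\bx^{p'}.
\end{equation}

\begin{lemma}\label{lem:move}
Let $H=G+H'$, where $H'$ is a potential or zero. If $\xi$ is a minimizer for $H$ and $p$, and $\wh f(\xi)\neq\wh g(\xi)$, then there is a move at $p$ all of whose arrows satisfy $\phi_H(p')>\phi_H(p)+\omega$.
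\end{lemma}
\begin{proof}
Take $j$ as in Proposition \ref{prop:key}, and $C\in\cC_j$ containing no leading term of $B_j$. By the definition of width, the leading exponents lie in an affine space of dimension at most $\kappa-1$. Let $G'$ be the maximum of all $G^{(l)}$ and of the $G_J$ with $j\in J$. Then $G'\leq G$, with equality near $\xi$. Subtracting $\kappa\wh F_j$ from any of the functions defining $G'$ leaves a convex function. Subtracting $\wh F_j$ leaves a potential; for $G^{(l)}$ this is because $\beta_l\geq\beta_{jl}$. So Lemma \ref{lem:exchange} applies with $B=B_j$, $\lambda=\kappa$ and $R=G'-\wh F_j+H'$, and it provides the move.
\end{proof}

Now put
$$H=G+(n+1)\wh F_0,\qquad T=[H],\qquad h=[G+n\wh F_0].$$
The degrees of $h$ and $T$ are $(N+n)e$ and $(N+n+1)e$. Let $\Lambda$ be the set of exponents of $T$, and write $T_p=t^{\phi_H(p)}\bx^p$. By (\ref{eq:Gbelow}) we have $h\geq F_0^{N+n}$. The inequality $hF_0\leq T$ is immediate from the definitions. The reverse inequality is Lemma \ref{lem:exchange} (i) for $F=F_0$, $\lambda=n+1$ and $R=G+n\wh F_0$. Thus
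\begin{equation}\label{eq:hT}
h\geq(f+g)^{N+n},\qquad T=hf+hg.
\end{equation}

\begin{proposition}\label{prop:graph}
There are a subset $\Lambda_0\subseteq\Lambda$ and a move at each $p\in\Lambda\setminus\Lambda_0$ such that:
\begin{itemize}
\item[(i)] $T_p\leq hf$ for $p\in\Lambda_0$;
\item[(ii)] every arrow of these moves ends in $\Lambda$ and satisfies $\phi_H(p')\geq\phi_H(p)+\omega$;
\item[(iii)] every directed cycle of these arrows has negative total weight.
\end{itemize}
Consequently $T\preceq hf+\epsilon T$ for every $\epsilon\in\mt$ with $0<\epsilon<1$.
\end{proposition}
\begin{proof}
For $\eta>0$ put $F^\eta=t^\eta f+g$, $R_\eta=G+n\wh{F^\eta}$ and $H_\eta=R_\eta+\wh{F^\eta}$. As $\eta\to0$ these functions converge uniformly to $G+n\wh F_0$ and $H$. So the exponents of $[H_\eta]$ form the set $\Lambda$, and the coefficients of $[R_\eta]$ and $[H_\eta]$ converge to those of $h$ and $T$.

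For $p\in\Lambda$ let $\xi$ be a minimizer for $H_\eta$ and $p$. If $\wh f(\xi)\geq\wh g(\xi)$, all leading terms of $F^\eta$ are terms of $t^\eta f$. Lemma \ref{lem:exchange} (i), with $\lambda=n+1$, then gives $t^{\phi_{H_\eta}(p)}\bx^p\leq t^\eta[R_\eta]f$, and we put $p$ in $\Lambda_0$. Otherwise we choose a move at $p$ by Lemma \ref{lem:move}. Its arrows end in $\Lambda$ and satisfy $\phi_{H_\eta}(p')>\phi_{H_\eta}(p)+\omega$. Summing these inequalities around a cycle gives (iii). There are only finitely many possibilities for $\Lambda_0$ and the moves, so one of them occurs for a sequence of $\eta$ tending to $0$. Passing to the limit gives (i) and (ii).

Call $\gamma=\phi_H(p')-\phi_H(p)-\omega\geq0$ the slack of an arrow. By (\ref{eq:move}), for $p\notin\Lambda_0$ we have $T_p\preceq\sum_{p\to p'}t^{-\gamma}T_{p'}$. Substitute these inequalities into each other $k$ times. The terms reached in $\Lambda_0$ are at most $hf$. Every other term is at most $t^{-\Gamma}T$, where $\Gamma$ is the total slack of a walk of length $k$. By (iii) every cycle has positive slack. Since the graph is finite, $\Gamma$ tends to infinity with $k$, uniformly over all walks. This proves the last claim.
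\end{proof}

\begin{theorem}\label{thm:main}
Let $\cS$ be a system of type $(n,d,s,\kappa)$ and let $N=N(\kappa)$ be given by {\rm(\ref{eq:N})}. Let $E$ be a congruence of $\mt[\bx]$ with $\<\cS\>\subseteq E$ and $V(E)=V(\cS)$, for instance $E=\<\cS\>$.
\begin{itemize}
\item[(i)] A pair $(f,g)$ lies in $\bE(V(E))$ if and only if there is an $h\in\mt[\bx]$ such that
$$(1,\epsilon)\,\big((f+g)^{N+n}+h,0\big)\,(f,g)\in E\qquad\text{for all }\epsilon\in\mt\setminus\{0,1\}.$$
If $f+g\neq0$ and $e=1+\deg(f+g)$, one can choose $h$ of degree at most $(N+n)e$ so that these pairs lie in $\<\cS\>_{(N+n+1)e}$.
\item[(ii)] If $V(\cS)$ is empty, there is an $h\geq1$ of degree at most $N$ such that $(h,\epsilon h)\in\<\cS\>_N$ for all $\epsilon\in\mt\setminus\{0\}$. Hence $V(\cS)$ is non-empty if and only if there is a Macaulay solution $y$ of degree $N$ with $y(1)\neq0$.
\end{itemize}
\end{theorem}
\begin{proof}
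For (i), suppose that the displayed pairs lie in $E$ and that $f\neq g$ at some point of $V(E)$. There the middle factor is non-zero, so $f+\epsilon g=g+\epsilon f$ at this point. This is false for $0<\epsilon<1$.

Conversely let $(f,g)\in\bE(V(E))$. We may assume that $f+g\neq0$, and we take $h$ and $T$ as above. For $0<\epsilon<1$, Proposition \ref{prop:graph} and (\ref{eq:hT}) give
$$T\preceq hf+\epsilon T=hf+\epsilon hg\leq T.$$
The construction of $h$ and $T$ is symmetric in $f$ and $g$, so likewise $T\preceq hg+\epsilon hf\leq T$. Hence $(hf+\epsilon hg,hg+\epsilon hf)$ lies in $\<\cS\>_{(N+n+1)e}$. This is the displayed pair, because $h=(f+g)^{N+n}+h$. The case $\epsilon>1$ follows from $(1,\epsilon)=\epsilon(\epsilon^{-1},1)$.

For (ii) apply Section \ref{sec:potsys} to $f=0$ and $g=1$, so that $e=1$ and $F_0=x_0$. Put $h=[G]$. It has degree $N$, and $h\geq x_0^N$ by (\ref{eq:Gbelow}). Lemma \ref{lem:move}, with $H'=0$, applies at every exponent of $h$. By (\ref{eq:move}) we get $h\preceq\epsilon_0h$ for some $0<\epsilon_0<1$. Iterating gives $(h,\epsilon h)\in\<\cS\>_N$ for all $\epsilon\neq0$. A Macaulay solution of degree $N$ must then satisfy $y(1)\leq y(h)=0$. On the other hand, evaluation at a point of $V(\cS)$ is a Macaulay solution with $y(1)=1$.
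\end{proof}

The same exponent works for the radical $Rad(E)$, the intersection of the prime congruences containing $E$. We use two facts from \cite{JM18}: the kernel of a homomorphism to $\mt$ is prime (Section 2), and a pair $(f,g)$ with $((f+g)^i+h,0)(f,g)\in E$ lies in $Rad(E)$ (Theorem 3.9). A bar denotes the homomorphism that replaces every non-zero coefficient by $1$. Applied to the terms of $\cS$ it gives a system $\bar\cS$ of the same type. Varieties are always taken in $\mt^n$.

\begin{corollary}\label{cor:rad}
Let $\ms$ be $\mb$, $\zma$ or $\mt$, and let $E$ be a congruence of $\ms[\bx]$ containing the relations of a system $\cS$ of type $(n,d,s,\kappa)$ with coefficients in $\ms$. Assume that $V(E)=V(\cS)$ and $V(\bar E)=V(\bar\cS)$. (This holds if the relations generate $E$, or form a finite tropical basis in the sense of \cite{FM26}.) Then
$$Rad(E)=\big\{(f,g)\ \big|\ \big((f+g)^{N+n}+h,0\big)(f,g)\in E\text{ for some }h\in\ms[\bx]\big\}.$$
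\end{corollary}
\begin{proof}
Only the inclusion $\subseteq$ needs proof. Let $(f,g)\in Rad(E)$ with $f+g\neq0$. For $z\in V(E)$ and $z'\in V(\bar E)$, the kernels of $P\mapsto P(z)$ and $P\mapsto\bar P(z')$ are primes containing $E$. So $f=g$ on $V(\cS)$ and $\bar f=\bar g$ on $V(\bar\cS)$.

Construct $h$ and $T$ over $\mt$ for $\cS,f,g$, and apply Proposition \ref{prop:graph} also to $\bar\cS,\bar f,\bar g$. The slopes of the potentials do not depend on coefficients or on $K$. By Lemma \ref{lem:unique}, the set $\Lambda$ and the exponents of $h$ are therefore the same in both constructions. In the second graph all weights are zero, so it has no cycles. Its moves are also moves for $\cS$, with other weights, and each element of its set $\Lambda_0$ is an exponent of $hf$. Induction along this acyclic graph, using (\ref{eq:move}) for $\cS$, gives $T\preceq t^Lhf$ for some $L>0$. The first graph gives $T\preceq hf+t^{-L}T$. Hence $T\preceq hf$, and by symmetry $T\preceq hg$. So $(hf,hg)\in\<\cS\>$, which settles the case $\ms=\mt$.

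Otherwise let $\pi:\mt[\bx]\to\ms[\bx]$ be the bar map if $\ms=\mb$, and the map acting on coefficients by $t^c\mapsto t^{\lceil c\rceil}$ if $\ms=\zma$. It is $\ms[\bx]$-linear and fixes $\ms[\bx]$. The pairs $(P,Q)$ with $(\pi(t^cP),\pi(t^cQ))\in E$ for all $c$ form an equivalence relation that respects addition and scalars and contains all monomial multiples of the relations. It therefore contains $\<\cS\>$. Thus $(\pi(h)f,\pi(h)g)\in E$, and $\pi(h)\geq(f+g)^{N+n}$.
\end{proof}

\section{Lower bounds for the exponent and the truncation degree}\label{sec:lower}

We return to polynomials in $x_1,\dots,x_n$. One family of examples serves for both parts of Theorem \ref{thm:main}.

\begin{definition}{\rm
A system $\cS$ is a {\it witness for $L$} if:
\begin{itemize}
\item[(W1)] it has a Macaulay solution $y$ of degree $\infty$ with $y(x_1^L)\neq0$;
\item[(W2)] after each constraint is homogenized in its own degree, every solution in $\mt^{n+1}$ has $x_1=0$;
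\item[(W3)] each constraint has a term that is not divisible by $x_1$.
\end{itemize}}
\end{definition}

\begin{lemma}\label{lem:witness}
Let $\cS$ be a witness for $L$ and let $E=\<\cS\>$.
\begin{itemize}
\item[(i)] The pair $(x_1,0)$ lies in $\bE(V(E))$, but {\rm(\ref{eq:cert})} fails for it whenever $i<L$.
\item[(ii)] Let $\cS'$ be obtained by homogenizing as in {\rm(W2)} and setting $x_1=1$. Then $\cS'$ has the same type as $\cS$ and has no solution, but it has a Macaulay solution $y'$ of degree $L$ with $y'(1)\neq0$.
\end{itemize}
\end{lemma}
\begin{proof}
By (W2), $x_1$ vanishes on $V(E)$ and $V(\cS')$ is empty. If (\ref{eq:cert}) held with $i<L$, multiplication by $x_1^{L-i-1}$ would give $(P,\epsilon P)\in E$ with $P\geq x_1^L$. This contradicts $y(P)\neq0$. For (ii), homogenize a polynomial of degree at most $L$ in $x_0,x_2,\dots,x_n$ in degree $L$ using $x_1$, set $x_0=1$ and apply $y$. This defines $y'$, and $y'(1)=y(x_1^L)$. By (W3) each constraint of $\cS'$ keeps its degree, so the pairs defining $\<\cS'\>_L$ are carried to monomial multiples of the relations of $\cS$.
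\end{proof}

The next construction is the chain of equations familiar from the classical lower bounds \cite{Bro87,Kol88}. A tropical version of it appears in \cite{GP18}.

\begin{lemma}\label{lem:lift}
Let a system in $x_{m+1},\dots,x_n$ have a Macaulay solution $y_0$ of degree $\infty$ with $y_0(x_{m+1}^{L_0})\neq0$. Add the pairs $(x_k^{e_k},x_{k+1})$ for $1\leq k\leq m$, where $e_k\geq1$. The resulting system satisfies {\rm(W1)} with $L=(L_0+1)e_1\cdots e_m-1$.
\end{lemma}
\begin{proof}
Put $y(\bx^u)=y_0(x_{m+1}^{u'+u_{m+1}}x_{m+2}^{u_{m+2}}\cdots x_n^{u_n})$, where $u'=\lfloor\sum_{k\leq m}u_k/(e_k\cdots e_m)\rfloor$. This value is unchanged when a factor $x_k^{e_k}$ is replaced by $x_{k+1}$. The old relations still hold, and $y(x_1^L)=y_0(x_{m+1}^{L_0})$.
\end{proof}

The dependence on the number of constraints comes from two variables.

\begin{lemma}\label{lem:core}
For $\ell\geq2$ consider the following $\ell+1$ inequalities in variables $v,w$:
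\begin{gather*}
v^d\leq w,\qquad t^d\,vw^{d-1}\leq w^d,\qquad w^d\leq t^{d(d(\ell-1)-1)}v^d,\\
vw^{d-1}\leq t^{(d-1)(dj-1)}v^d+t^{-d(j+1)}w^d\qquad(1\leq j\leq\ell-2).
\end{gather*}
Every solution has $v=0$. There is a Macaulay solution $y_0$ of degree $\infty$ with $y_0(v^{L_0})\neq0$, where $L_0=(d-1)(d-1+\ell)$.
\end{lemma}
\begin{proof}
If $v\neq0$ then $w\neq0$, say $w=t^zv$. The second inequality says $z\geq d$. The inequality with index $j$ says that $z\leq dj-1$ or $z\geq d(j+1)$. So $z\geq d(\ell-1)$, contradicting the third inequality.

Define $Y(0)=0$ and $Y(k+1)-Y(k)=d\lfloor k/(d-1)\rfloor$, and let
$$\Sigma=\{(i,k)\in\mn^2\mid i+k\leq\ell(d-1)\}\ \cup\ \{(i,k)\in\mn^2\mid k\leq d-2,\ i+dk\leq L_0\}.$$
Put $y_0(v^iw^k)=t^{Y(k)}$ for $(i,k)\in\Sigma$ and $y_0(v^iw^k)=0$ otherwise. Then $y_0(v^{L_0})=1$. If $(i+d,k)\in\Sigma$ then $(i,k+1)\in\Sigma$. The only case that is not immediate is $k=d-2$ in the second set, where $i+d-1\leq L_0-(d-1)^2=\ell(d-1)$. As $Y$ is non-decreasing, all multiples of the first inequality hold.

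In a monomial multiple of any other inequality, the monomial on the left is $v^iw^k$ with $k\geq d-1$. We may assume $i+k\leq\ell(d-1)$, since otherwise $y_0$ vanishes on it. All monomials on the right then lie in $\Sigma$. The second inequality holds because $Y(k+1)-Y(k)\geq d$. For the third, $Y(k)-Y(k-d)$ is a sum of $d$ increments, each at most $d(\ell-1)$, and the first is at most $d(\ell-2)$. So it is at most $d(d(\ell-1)-1)$, as required. Consider finally the inequality with index $j$. If $k\geq(j+1)(d-1)$ then $Y(k+1)-Y(k)\geq d(j+1)$, and the last term on the right suffices. Otherwise $Y(k)-Y(k-d+1)$ is a sum of $d-1$ increments, each at most $dj$, and the first is at most $d(j-1)$. This sum is at most $(d-1)(dj-1)$, and the first term on the right suffices.
\end{proof}

\begin{theorem}\label{thm:lower}
In each of the following cases there is a witness for $L$ consisting of $s$ constraints of degree at most $d$ in $n$ variables. Hence the exponent in Theorem \ref{thm:main} (i) must be at least $L$, and the truncation degree in Theorem \ref{thm:main} (ii) at least $L+1$.
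\begin{itemize}
\item[(i)] $2\leq s\leq n$ and $L=N(1)-1=d^s-1$. The constraints have width $1$, and are both single pairs and bend relations of polynomials.
\item[(ii)] $s>n$ and $L\geq(1-1/d)N(1)$. The constraints are single pairs of width $1$.
\item[(iii)] $s>n\geq3$, $d\geq4$ and $L\geq N(1)/16$. The constraints are bend relations of polynomials.
\item[(iv)] $s\geq2$, $2\leq\kappa\leq n-s+1$ and $L\geq(1-1/d)^2N(\kappa)$. The constraints are single pairs of width at most $\kappa$.
\end{itemize}
\end{theorem}
\begin{proof}
Each system below contains $x_1^{e}=x_2$ or $x_1^e\leq x_2$ for some $e\geq2$. So a solution of the homogenized system with $x_1\neq0$ has $x_0\neq0$, and for (W2) it suffices to check that $x_1$ vanishes on $V(\cS)$. Condition (W3) will be evident. Note that the pair $(x_k^e,x_{k+1})$ gives the same constraint as the bend relations of $x_k^e+x_{k+1}$.

For (i), start from the pair $(x_s^d,0)$, which is the bend relation of $x_s^d$. Let $y_0(\bx^u)$ be $1$ if $u_s<d$ and $0$ otherwise. Apply Lemma \ref{lem:lift} with $m=s-1$, $L_0=d-1$ and all $e_k=d$.

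For (ii), use Lemma \ref{lem:core} with $v=x_{n-1}$, $w=x_n$ and $\ell=s-n+1$, and then Lemma \ref{lem:lift} with $m=n-2$ and all $e_k=d$. There are $s$ constraints, $x_1$ vanishes on all solutions, and
$$L\geq d^{n-2}(d-1)(d+s-n)=(1-1/d)N(1).$$

For (iii), put $d_1=\lceil d/2\rceil$ and $d_2=\lfloor d/2\rfloor$. Repeat the construction of (ii), with $d_1$ in place of $d$ in Lemma \ref{lem:core}, with $e_{n-2}=d_2$ and with the other $e_k$ equal to $d$. Let $\mu=x_{n-2}^{d_2}$, so that $(\mu,v)$ is one of the pairs. Following an idea of \cite{GP18}, replace each inequality $Q\leq P$ of Lemma \ref{lem:core} by the bend relations of $vQ+vP+\mu P$. This polynomial has degree at most $d$, and the terms of its three summands have distinct exponents. At a solution with $x_1\neq0$ we have $\mu=v\neq0$, so the bend relations imply $Q\leq P$ there. This is impossible by Lemma \ref{lem:core}. The map $y$ of Lemma \ref{lem:lift} satisfies $y(\bx^uvQ)\leq y(\bx^uvP)$, and $y(\bx^uv\tau)=y(\bx^u\mu\tau)$ for every term $\tau$ of $P$. So it also satisfies all multiples of the bend relations. Since $d_2(d_1-1)\geq d(d-2)/4\geq d^2/8$, we get
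$$L\geq d^{n-3}d_2(d_1-1)(d_1+s-n)\geq N(1)/16.$$

For (iv), let $I=\{s,\dots,s+\kappa-1\}$ and start from the inequality
$$\sum_{l\in I}x_l^d\ \leq\ t^{-1}\Big(\sum_{l\in I}x_l\Big)^d.$$
It has width $\kappa$ and forces $x_l=0$ for all $l\in I$. Put $y_0(\bx^u)=t^{-\sum_{l\in I}|u_l-d+1|}$ if $\sum_{l\in I}u_l\leq\kappa(d-1)$, and $y_0(\bx^u)=0$ otherwise. Suppose that $y_0(\bx^u)\neq0$ and $u_l\geq d$ for some $l\in I$. Then $u_{l'}\leq d-2$ for some $l'\in I$, and replacing the factor $x_l^d$ by $x_l^{d-1}x_{l'}$ multiplies the value of $y_0$ by $t^2$. So $y_0$ is a Macaulay solution, with $L_0=\kappa(d-1)$. Lemma \ref{lem:lift}, with $m=s-1$ and all $e_k=d$, gives $L\geq\kappa(d-1)d^{s-1}$. As $s<n$, we have $N(\kappa)\leq\kappa d^{s+1}/(d-1)$, and the claim follows.
\end{proof}

We finish by collecting what this gives for the original setting of \cite{JM18}.

\begin{corollary}
For $s\geq2$ let $\iota$ be the least exponent $i$ such that {\rm(\ref{eq:cert})} can be satisfied for all $(f,g)\in\bE(V(E))$, whenever $E$ is generated by $s$ pairs of degree at most $d$ in $n$ variables.
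\begin{itemize}
\item[(i)] $\frac12N(1)\leq\iota\leq(2n+1)N(1)+n$. In particular $\iota$ is not bounded in terms of $n$ and $d$.
\item[(ii)] For fixed $s\geq n$ we have $\iota=d^n+O(d^{n-1})$ as $d\to\infty$.
\item[(iii)] For $s\leq n/2$ we have $\frac14nd^s\leq\iota\leq(2n+1)d^s+n$.
\end{itemize}
\end{corollary}
\begin{proof}
The upper bounds follow from Theorem \ref{thm:main} with $\kappa=n+1$, together with (\ref{eq:N}) and Proposition \ref{prop:num} (iii). The lower bounds in (i) and (ii) are parts (i) and (ii) of Theorem \ref{thm:lower}. For (iii), take $\kappa=n-s+1$ in the bound $L\geq\kappa(d-1)d^{s-1}$ from the proof of part (iv).
\end{proof}

\begin{remark}{\rm
Part (iii) shows that a factor of order $n$ is needed for arbitrary pairs when $s\leq n/2$. We do not know whether $\iota$ is bounded by an absolute constant times $N(1)$ when $s\geq n$. For constraints of width $1$ and $s>n$, the exact truncation degree within the interval from $(1-1/d)N(1)$ to $N(1)$ also remains open.}
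\end{remark}

\end{document}
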